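\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\Var}{\mathrm{Var}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\title{On the canonical correlation between finite blocks\\ under long memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For Gaussian subordinated long-memory time series, subsampling with an
arbitrary block size $b=o(n)$ rests on an inequality of Bai and Taqqu for
the canonical correlation between two blocks. We give a short,
self-contained proof of this inequality in its full generality. One
summation by parts and the Cauchy--Schwarz inequality replace the
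prediction theory and the Perron--Frobenius argument of the original proof.
We also remove the auxiliary parameter from the inequality, and obtain the
subsampling condition, with a rate, under fewer assumptions.
\end{abstract}

\section{Introduction}

In a stationary time series with \emph{long memory}, the covariance at lag
$n$ has order $n^{2d-1}$ for some \emph{memory parameter}
\[
d\in(0,1/2).
\]
The limit law of a statistic is then often unknown, and one estimates it by
\emph{subsampling}, that is, by recomputing the statistic on every block of
$b$ consecutive observations out of the $n$ available. This works when most
pairs of blocks are nearly independent \citep{PR94}. If the observations are
a function of a stationary Gaussian sequence, it suffices to control the
canonical correlation $\rho_{k,b}$ between two Gaussian blocks of length $b$
whose starting points differ by $k$. What is needed is the
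\emph{subsampling condition}
\begin{equation}\label{eq:sub}
\sum_{k=1}^n\rho_{k,b_n}=o(n),\qquad n\to\infty.
\end{equation}

\citet{BT17} showed that $b_n=o(n)$ implies \eqref{eq:sub} for a class of
models containing invertible $\mathrm{FARIMA}(p,d,q)$ and fractional Gaussian
noise. They deduce this from their main theorem, an upper bound on
$\rho_{k,b}$ restated as Theorem~\ref{thm:main} below. Most of the work in
their proof goes into showing that, for $\mathrm{FARIMA}(0,d,0)$, the two most
highly correlated linear combinations have positive weights.

Our purpose is to give a simpler proof, which needs no information about the
optimal weights. The cross-covariance matrix of two blocks contains only
$2b-1$ covariances. We take them as the coefficients of a trigonometric
polynomial. Since they decrease, summation by parts shows that this polynomial
is bounded \emph{at every frequency} by a multiple of the spectral density.
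By the Cauchy--Schwarz inequality, that multiple bounds $\rho_{k,b}$.

Section~\ref{sec:cc} fixes the notation and reviews earlier work.
Section~\ref{sec:main} contains the statements, and Section~\ref{sec:sub} their
consequence for subsampling. The theorems are proved in Section~\ref{sec:proofs},
without appeal to any of the results reviewed.

\section{Canonical correlation and earlier bounds}\label{sec:cc}

Let $\{Z_n\}$ be a real second-order stationary sequence with an almost
everywhere positive spectral density $f$ and covariance
$\gamma(n)=\int_{-\pi}^{\pi}e^{in\lambda}f(\lambda)\,d\lambda$. For integers
$k\in\mathbb{Z}$ and $b\ge1$, the cross-covariance matrix of $(Z_1,\ldots,Z_b)$
and $(Z_{k+1},\ldots,Z_{k+b})$ is
\[
\Sigma_{k,b}=\big(\gamma(k+q-p)\big)_{1\le p,q\le b}.
\]
To $\bu,\bv\in\mathbb{R}^b$ attach the polynomials
$U(\lambda)=\sum_{p=1}^bu_pe^{ip\lambda}$ and
$V(\lambda)=\sum_{q=1}^bv_qe^{iq\lambda}$, and put
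\[
\|\bu\|_f^2=\Var\Big[\sum_{p=1}^bu_pZ_p\Big]
=\int_{-\pi}^{\pi}|U(\lambda)|^2f(\lambda)\,d\lambda .
\]
The \emph{canonical correlation} of the two blocks is
\[
\rho_{k,b}=\sup_{\bu,\bv\ne0}\frac{|\bu^T\Sigma_{k,b}\bv|}{\|\bu\|_f\,\|\bv\|_f}.
\]
It does not change when $f$ is multiplied by a positive constant. Since it is
a supremum of correlations and $\Sigma_{-k,b}=\Sigma_{k,b}^T$,
\begin{equation}\label{eq:trivial}
\rho_{-k,b}=\rho_{k,b}\le1 .
\end{equation}
The $\mathrm{FARIMA}(0,d,0)$ model has the spectral density
\[
f_d(\lambda)=\frac1{2\pi}|1-e^{i\lambda}|^{-2d},\qquad 0<d<1/2,
\]
and for this model we write $\gamma_d$, $\Sigma^{(d)}_{k,b}$ and $\rho^{(d)}_{k,b}$.

\citet{BTZ16} bounded $\rho_{k,b}$ through the smallest eigenvalue of
$\Sigma_{0,b}$. For covariances of order $n^{2d-1}$, this gives \eqref{eq:sub}
when $b_n=o(n^{1-2d})$. \citet{BW18}, building on \citet{Ad74}, enlarged the
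range to $b_n=O(n^{1-d-\epsilon})$, $\epsilon>0$. \citet{BT17} found the correct
order $(b/k)^{1-2d}$ and reached $b_n=o(n)$. In continuous time, the increments
of fractional Brownian motion on two distant intervals had been shown to be
asymptotically orthogonal by \citet{Pi08}, and \citet{NS09} had found the
exact rate using self-similarity and fractional Sobolev spaces.

The proof of \citet{BT17} has two steps. The first treats $f_d$. It identifies
the optimal weights as eigenvectors in Hotelling's problem. It then combines
the closed form of the finite predictor coefficients, an induction on the
prediction horizon and the Yule--Walker equations to show that the relevant
matrices have positive entries. Finally it applies the Perron--Frobenius theorem
and bounds the sum of the weights. We replace this step entirely. The second
step passes from $f_d$ to a general density by a convolution. We keep their idea
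for this step, and write it as a single matrix identity.

The tools in our first step are classical. Replacing $f$ by another function with
the same relevant Fourier coefficients, and comparing the two pointwise, goes back
to \citet{KR60}, who did so for the infinite past and future; see also
\citet{HS67}. Pointwise comparison of symbols is also standard in Toeplitz
preconditioning \citep{Ch91}. The estimate of a trigonometric sum with monotone
coefficients is Abel's; see \citet[Chapters I and V]{Zy02}. Our contribution is
to observe that together they give the correct order for finite blocks.

\section{Main results}\label{sec:main}

The first two theorems are Theorems 3.1 and 3.2 of \citet{BT17}, in the numbering
of the arXiv version. We begin with $\mathrm{FARIMA}(0,d,0)$, where we obtain an
explicit constant.

\begin{theorem}\label{thm:special}
For all $1\le b<k$,
\[
\rho^{(d)}_{k,b}\le 2\,b^{1-2d}\,\gamma_d(k-b+1)
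\le 2\gamma_d(0)\Big(\frac{b}{k-b}\Big)^{1-2d}.
\]
\end{theorem}

For $k>2b$ there is a lower bound of the same order \citep[Remark 3.1]{BT17}.
The main theorem allows an additional short-memory factor.

\begin{theorem}\label{thm:main}
Let $f=f_df_0$, where $f_0$ is a spectral density with covariance
$\gamma_0(n)=\int_{-\pi}^{\pi}e^{in\lambda}f_0(\lambda)\,d\lambda$, and assume that
\begin{enumerate}[(a)]
\item $c_0:=\inf_\lambda f_0(\lambda)>0$;
\item $S:=\sum_{n\in\mathbb{Z}}|\gamma_0(n)|<\infty$.
\end{enumerate}
Fix $\epsilon\in(0,1)$. Whenever $1\le b<k'\le(1-\epsilon)k$,
\begin{equation}\label{eq:main}
\rho_{k,b}\le c_1\Big(\frac{b}{k'-b}\Big)^{1-2d}+
\begin{cases}
c_2\,k'k^{-\alpha}&\text{if }\gamma_0(n)=O(n^{-\alpha}),\ \alpha>0,\\
c_2\,k'\,o(k^{-\alpha})&\text{if }\gamma_0(n)=o(n^{-\alpha}),\ \alpha>0,\\
c_2\,e^{-c_3k}&\text{if }\gamma_0(n)=O(e^{-cn}),\ c>0.
\end{cases}
\end{equation}
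The constants $c_1,c_2,c_3>0$ do not depend on $b,k',k$, and the sequence
$o(k^{-\alpha})$ does not depend on $b,k'$.
\end{theorem}

The next two theorems are by-products of the proof. In both, $C$ depends only on
$d$, $c_0$ and $S$.

\begin{theorem}\label{thm:sub}
Let $f=f_df_0$ satisfy (a) and (b). Then for all $b,n\ge1$,
\[
\frac1n\sum_{k=1}^n\rho_{k,b}\le C\Big(\frac bn\Big)^{1-2d}.
\]
In particular, \eqref{eq:sub} holds for every sequence $b_n=o(n)$.
\end{theorem}

The last assertion is Theorem 3.3 of \citet{BT17}, without its additional
hypothesis $\gamma_0(n)=O(n^{-1})$. One can also dispense with the parameter $k'$
in \eqref{eq:main}. Set
\[
M(x)=\sup_{n\ge x}|\gamma_0(n)|,\qquad x>0 .
\]

\begin{theorem}\label{thm:one}
Let $f=f_df_0$ satisfy (a) and (b). Then for all $b,k\ge1$,
\[
\rho_{k,b}\le C\Big(\frac bk+b\,M(k/2)\Big)^{1-2d}.
\]
\end{theorem}

\begin{remark}
If $\gamma_0(n)=O(n^{-1})$, Theorem~\ref{thm:one} bounds $\rho_{k,b}$ by a constant
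times $(b/k)^{1-2d}$. Hence the second term in \eqref{eq:main} can be deleted
when $\alpha\ge1$, and also in the exponential case.
\end{remark}

\section{Application to subsampling}\label{sec:sub}

Suppose that $\{Z_n\}$ is Gaussian and that one observes $X_n=G(Z_n)$, with $G$
measurable. For a measurable $T_b:\mathbb{R}^b\to\mathbb{R}$ and $N=n-b+1\ge1$, the
subsampling distribution function is
\[
\widehat F_{n,b}(x)=\frac1N\sum_{i=1}^N\mathrm{I}\{T_b(X_i,\ldots,X_{i+b-1})\le x\}.
\]

\begin{corollary}
Let $f=f_df_0$ satisfy (a) and (b). Then
$\Var[\widehat F_{n,b}(x)]\le C(b/N)^{1-2d}$. If moreover $T_b(X_1,\ldots,X_b)$
converges in law as $b\to\infty$, with limit distribution function $F$, and if
$b_n\to\infty$ and $b_n=o(n)$, then $\widehat F_{n,b_n}(x)\to F(x)$ in mean square at
each continuity point $x$ of $F$.
\end{corollary}

\begin{proof}
By Theorem 1 of \citet{KR60}, the absolute correlation between square-integrable
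functions of two jointly Gaussian vectors is at most the canonical correlation of
those vectors. An indicator has variance at most $1/4$, so
\[
\Var[\widehat F_{n,b}(x)]\le\frac1{4N}\Big(1+2\sum_{k=1}^{N}\rho_{k,b}\Big),
\]
and Theorem~\ref{thm:sub} gives the variance bound. The mean of
$\widehat F_{n,b}(x)$ is $P(T_b(X_1,\ldots,X_b)\le x)$, which tends to $F(x)$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{A preliminary lemma}

We need one fact about the $\mathrm{FARIMA}(0,d,0)$ covariance. It is well known
\citep{Ho81}, and we include a proof for completeness.

\begin{lemma}\label{lem:gamma}
For $n\ge0$, the sequence $\gamma_d(n)$ is positive and decreasing, and
$\gamma_d(n)\le\gamma_d(0)(n+1)^{2d-1}$.
\end{lemma}

\begin{proof}
On $(0,2\pi)$ put $s(\lambda)=2\sin(\lambda/2)=|1-e^{i\lambda}|$. For $n\ge1$, the
product-to-sum formulas give
\[
\Big[s(\lambda)^{1-2d}\cos\big((n-\tfrac12)\lambda\big)\Big]'
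=s(\lambda)^{-2d}\Big[(n-d)\cos(n\lambda)-(n-1+d)\cos\big((n-1)\lambda\big)\Big].
\]
The left side integrates to zero over $(0,2\pi)$. Hence
$\gamma_d(n)=\big(1-\frac{1-2d}{n-d}\big)\gamma_d(n-1)$. The factor on the right lies
in $(0,e^{-(1-2d)/n}]$, and $\sum_{j=1}^n1/j\ge\log(n+1)$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:special}]
Let $h(\lambda)=\sum_{|j|<b}\gamma_d(k+j)e^{-ij\lambda}$. By orthogonality of the
exponentials,
\begin{equation}\label{eq:symbol}
\bu^T\Sigma^{(d)}_{k,b}\bv=\sum_{p,q=1}^bu_pv_q\,\gamma_d(k+q-p)
=\frac1{2\pi}\int_{-\pi}^{\pi}\overline{U(\lambda)}\,V(\lambda)\,h(\lambda)\,d\lambda .
\end{equation}
For $|m|<b$, the geometric sum $D_m(\lambda)=\sum_{j=1-b}^me^{-ij\lambda}$ has fewer
than $2b$ terms. Since $\min\{x,y\}\le x^{1-2d}y^{2d}$ for $x,y>0$, we get for
$0<|\lambda|\le\pi$
\begin{equation}\label{eq:geom}
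|D_m(\lambda)|\le2\min\big\{b,\ |1-e^{i\lambda}|^{-1}\big\}
\le4\pi\,b^{1-2d}f_d(\lambda).
\end{equation}
Summation by parts gives
\[
h=\gamma_d(k+b-1)D_{b-1}+\sum_{m=1-b}^{b-2}\big[\gamma_d(k+m)-\gamma_d(k+m+1)\big]D_m .
\]
The coefficients here are positive by Lemma~\ref{lem:gamma}, and they add up to
$\gamma_d(k-b+1)$. So \eqref{eq:geom} yields
$|h|\le4\pi\,b^{1-2d}\gamma_d(k-b+1)f_d$. Insert this in \eqref{eq:symbol} and apply
the Cauchy--Schwarz inequality with weight $f_d$:
\[
|\bu^T\Sigma^{(d)}_{k,b}\bv|\le2\,b^{1-2d}\gamma_d(k-b+1)\,\|\bu\|_{f_d}\|\bv\|_{f_d}.
\]
This is the first inequality. The second follows from Lemma~\ref{lem:gamma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (b), the series $(2\pi)^{-1}\sum_m\gamma_0(m)e^{-im\lambda}$ converges uniformly, and
its sum is $f_0$ almost everywhere. Integrating it term by term against
$e^{i(k+q-p)\lambda}f_d(\lambda)$ and setting $j=k-m$, we find
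\[
\Sigma_{k,b}=\frac1{2\pi}\sum_{j\in\mathbb{Z}}\gamma_0(k-j)\,\Sigma^{(d)}_{j,b}.
\]
By (a), $\|\bu\|_f^2\ge c_0\|\bu\|_{f_d}^2$ for every $\bu$. The triangle inequality
therefore gives
\begin{equation}\label{eq:conv}
\rho_{k,b}\le\frac1{2\pi c_0}\sum_{j\in\mathbb{Z}}|\gamma_0(k-j)|\,\rho^{(d)}_{j,b},
\qquad k\in\mathbb{Z},\ b\ge1 .
\end{equation}
Recall \eqref{eq:trivial}. For $|j|>k'$, use Theorem~\ref{thm:special}. There are at
most $3k'$ other indices $j$, and for each of them $\rho^{(d)}_{j,b}\le1$ and
$k-j\ge\epsilon k$. Thus
\[
\rho_{k,b}\le\frac{\gamma_d(0)S}{\pi c_0}\Big(\frac b{k'-b}\Big)^{1-2d}
+\frac{3}{2\pi c_0}\,k'M(\epsilon k).
\]
In the first two cases of \eqref{eq:main}, $M(\epsilon k)$ is $O(k^{-\alpha})$ and
$o(k^{-\alpha})$ respectively. In the third,
$k'M(\epsilon k)\le kM(\epsilon k)=O(e^{-c\epsilon k/2})$.
\end{proof}

\subsection{Proof of the two refinements}

Below, $C$ depends only on $d,c_0,S$ and need not be the same at each occurrence.
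Put $w(j)=(|j|+1)^{2d-1}$. For all $j\in\mathbb{Z}$ we have
$\rho^{(d)}_{j,b}\le Cb^{1-2d}w(j)$. Indeed, if $|j|\ge2b$, then $|j|-b\ge(|j|+1)/3$ and
Theorem~\ref{thm:special} applies. Otherwise $|j|+1\le2b$ and \eqref{eq:trivial}
suffices. So \eqref{eq:conv} implies
\begin{equation}\label{eq:conv2}
\rho_{k,b}\le Cb^{1-2d}\sum_{j\in\mathbb{Z}}|\gamma_0(k-j)|\,w(j).
\end{equation}
Moreover, for every real $t>0$,
\begin{equation}\label{eq:w}
\sum_{|j|+1\le t}w(j)\le2\int_0^tx^{2d-1}\,dx=\frac{t^{2d}}d,
\qquad\text{and}\qquad w(j)\le t^{2d-1}\ \text{ if }|j|+1>t .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
By \eqref{eq:w} with $t=n$, the sum of $w$ over any $n$ distinct integers is at most
$(1+1/d)n^{2d}$. Hence, by \eqref{eq:conv2},
\[
\sum_{k=1}^n\rho_{k,b}\le Cb^{1-2d}\sum_{m\in\mathbb{Z}}|\gamma_0(m)|\sum_{k=1}^nw(k-m)
\le Cb^{1-2d}n^{2d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
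Take $t=\big(2/k+M(k/2)\big)^{-1}$, so that $t\le k/2$ and $tM(k/2)\le1$. If
$|j|+1\le t$, then $k-j\ge k/2$. By \eqref{eq:w}, the sum in \eqref{eq:conv2} is
therefore at most
\[
M(k/2)\frac{t^{2d}}d+S\,t^{2d-1}\le\Big(\frac1d+S\Big)t^{2d-1}
\le C\Big(\frac1k+M(k/2)\Big)^{1-2d}.\qedhere
\]
\end{proof}

\end{document}
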